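\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\rat}{\mathbb{Q}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\IC}{\mathbf{IC}}
\newcommand{\hbm}{H^{\mathrm{BM}}}
\newcommand{\redh}{\widetilde{H}}
\newcommand{\so}{\sigma^\circ}
\newcommand{\apl}{A_{\mathrm{PL}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Intersection Spaces for All Witt Spaces]
{Local Poincar\'e Duality and Intersection Spaces for All Witt Spaces}
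\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every compact, oriented, piecewise linear Witt space $X$ can be
modified over its singular set to give a compact polyhedron $Y\to X$ whose
ordinary rational cohomology satisfies Poincar\'e duality over every open subset
of $X$. Duality is given by cap product with a fundamental class, and $Y$ recovers
the Goresky-MacPherson signature and $L$-classes. Nothing is assumed about the
stratification depth, the links or the link bundles. More generally, a
pseudomanifold has such a modification if, and only if, the constant sheaf on its
top stratum has a Verdier self-dual extension, and every Witt class of extensions
is realized. In even dimensions, the rational homotopy type of our spaces is unique
up to connected sum with products of spheres. This yields a topological invariant
that extends Banagl's middle perversity intersection space theory from isolated
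singularities to all even-dimensional Witt spaces, and a stability theorem for
complete intersections with arbitrary singularities. An example shows that the
fibers of $Y\to X$ must be allowed to jump along a stratum.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a compact, oriented pseudomanifold of dimension $n$ with singular set
$\Sigma$. Intersection cohomology, \cite{gm1}, \cite{gm2}, restores Poincar\'e
duality on $X$ by changing the cochains, at the price of the ring structure.
Banagl's method of intersection spaces, \cite{banagl-book}, seeks to change the
space instead. One modifies $X$ near $\Sigma$ so that the \emph{ordinary} rational
cohomology of the result satisfies duality, and the cup product is retained.
For isolated singularities, the resulting theory $HI^\bullet$ is related to
smoothings much as intersection cohomology is related to small resolutions,
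\cite{banaglmaxim}. \\

The basic problem of the subject has been to get past isolated singularities.
The known constructions truncate the links fiberwise and therefore need hypotheses
on the link bundles. In stratification depth $1$, Banagl treated trivial bundles in
\cite{banagl-book} and, by differential forms, flat bundles with isometric structure
group in \cite{banagl-derham}. Essig \cite{essig} extended the latter approach to
certain spaces of depth $2$. Banagl and Chriestenson \cite{bc} allow twisted bundles
that have equivariant Moore approximations and vanishing duality obstructions.
In arbitrary depth, Agust\'in and Fern\'andez de Bobadilla \cite{af} constructed
intersection space pairs for compatibly trivialized link bundles, and self-dual
intersection space complexes were obtained in that setting in \cite{aef}.
It is also shown in \cite{af} that fiberwise truncation can be impossible, even for
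algebraic varieties. Geske's algebraic intersection spaces \cite{geske} exist much
more generally, but they are chain complexes without a product.
A fundamental class, and hence an actual Poincar\'e duality space, was constructed
by Klimczak \cite{klimczak} for isolated singularities. Wrazidlo \cite{wrazidlo}
did so for Witt spaces of depth $1$ that have equivariant Moore approximations and
satisfy a Hurewicz condition, and left the case of higher depth open.

We construct Poincar\'e duality spaces here without any such hypotheses.
All our pseudomanifolds are triangulated. A \emph{Poincar\'e resolution} of $X$
consists of a compact polyhedron $Y$, a continuous map $\pi:Y\to X$ which is a
homeomorphism over $X-\Sigma$, and a class $[Y]\in H_n(Y;\rat)$ with
$\pi_\ast[Y]=[X]$, such that
\begin{equation} \label{equ.localpd}
-\cap [Y]: H^r(\pi^{-1}V;\rat)\longrightarrow \hbm_{n-r}(\pi^{-1}V;\rat)
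\end{equation}
is an isomorphism for all $r$ and \emph{every} open $V\subset X$. We also require
$R\pi_\ast\rat$ to be constructible for some subdivision of the triangulation.
If in addition $\pi$ is $\lfloor n/2\rfloor$-connected, we call $Y$ an
\emph{intersection Poincar\'e space} of $X$. Condition (\ref{equ.localpd}) says that
the cup product makes $R\pi_\ast\rat$ a \emph{self-dual extension}, that is, a
Verdier self-dual complex on $X$ which extends the constant sheaf on $X-\Sigma$
with its orientation pairing. Such a complex has a class in the Witt group $W(X)$
of self-dual complexes. Our main result is the converse. \\

\noindent \textbf{Theorem \ref{thm.existence}.}
\textit{(Existence.) Let $\Sa$ be any self-dual extension on $X$. Then $X$ has an
intersection Poincar\'e space $\pi:Y\to X$ with
\[ [R\pi_\ast\rat]=[\Sa]\in W(X). \]
Over each open simplex of $\Sigma$ of codimension $c$ in $X$, the map $\pi$ is a
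product bundle whose fiber is a $(\lfloor c/2\rfloor-1)$-connected compact
polyhedron.} \\

On a Witt space \cite{siegel}, for instance a compact complex variety of pure
dimension, one can take for $\Sa$ the middle perversity intersection complex.
Then $Y$ has the Goresky-MacPherson signature of $X$, and $R\pi_\ast\rat$ has its
$L$-classes. Differential forms on $Y$ give a sheaf of commutative differential
graded algebras on $X$ that satisfies duality by wedge product and integration
(Corollary \ref{cor.forms}). The connectivity of the fibers is modelled on that of
Milnor fibers, so that $Y$ resembles a smoothing of $X$ more than an algebraic
resolution.

The construction involves choices, but their effect can be described completely
in even dimensions. Let $w(Y)\in W(\rat)$ be the Witt class of the intersection
form of $Y$ if $4$ divides $n$, and $w(Y)=0$ otherwise. \\

\noindent \textbf{Theorem \ref{thm.unique}.}
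\textit{(Uniqueness.) Let $X$ be connected of dimension $2m\geq 4$. Two intersection
Poincar\'e spaces of $X$ with the same invariant $w$ have the same rational homotopy
type after connected sum with copies of $S^m\times S^m$. By attaching $(m+1)$-cells
to either of them, one obtains a Poincar\'e space whose rational homotopy type
depends only on $w$ and the oriented homotopy type of $X$.} \\

For a Witt space and the class of its intersection complex, we denote this last
space by $\widehat{I}X$. Its rational homotopy type is a topological invariant of
the oriented space $X$. For isolated singularities, its Betti numbers in degrees
$1<r<n-1$ are those of Banagl's middle perversity theory (Example \ref{ex.isolated}).
If $X$ is a projective complete intersection with arbitrary singularities, then
$\widehat{I}X$ has the cohomology of a smoothing outside the middle degree
(Corollary \ref{cor.stability}). This extends the part of the stability theorem of
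Banagl and Maxim \cite{banaglmaxim} that concerns those degrees.

We treat only the self-dual theory, not arbitrary pairs of perversities. When
$\dim\Sigma>0$, our groups differ in general from those obtained by fiberwise
truncation, where the latter exist. The obstructions of \cite{af} and \cite{bc} are
avoided by letting the fiber of $\pi$ change from simplex to simplex within a
stratum. This cannot be dispensed with, even if one asks nothing about the
connectivity of the fibers. \\

\noindent \textbf{Theorem \ref{thm.jump}.}
\textit{There is a Witt space of depth $1$ which has no Poincar\'e resolution whose
sheaves $R^r\pi_\ast\rat$ are all locally constant on the singular strata.} \\

The proof of the existence theorem runs as follows. We remove the simplices of
$\Sigma$ one at a time, replacing the cone on the link by a space that the link
bounds. This is the scheme of Cohen \cite{cohen} and Sullivan \cite{sullivan} for
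resolving singular polyhedra. Our links are rational Poincar\'e spaces, and such a
space bounds as soon as its Witt class vanishes. The filling is obtained by
cotruncation followed by the attachment of one cell, an idea of Klimczak
\cite{klimczak}. The difficulty is that each link depends on all earlier fillings,
so the Witt condition on $X$ says nothing about it directly. We control it by keeping
the partially resolved space in the Witt class of $\Sa$ at every stage. By Balmer's
localization theorem \cite{balmer}, the error made at one simplex is a rational
quadratic form, and we cancel it by adding Whitehead squares to the attaching map
of the top cell. \\

\textbf{General Notation.} Homology and cohomology have rational coefficients unless
stated otherwise, and $\hbm_\bullet$ is Borel-Moore homology. The interior of a
simplex $\sigma$ is $\so$, and $c^\circ L$ is the open cone on $L$. A graded subspace
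$I$ of a space with a nondegenerate pairing is \emph{Lagrangian} if $I=I^\perp$.
The rational homotopy type of a space is the quasi-isomorphism type of its Sullivan
algebra $\apl$, \cite{fht}. For simply connected finite complexes this is the usual
notion.

\section{Preparatory Material on Self-Dual Sheaves}
\label{sec.sheaves}

Throughout, $X$ is the space of a finite simplicial complex, and $\Sigma$ is a
subcomplex of dimension at most $n-2$ such that $X-\Sigma$ is a dense, oriented
$n$-manifold. We use Verdier duality as in \cite{ks}.

\subsection{Witt Groups}

Let $U\subset X$ be the complement of a subcomplex. Let $D(U)$ be the bounded derived
category of complexes of sheaves of $\rat$-vector spaces on $U$ whose cohomology
sheaves are constant of finite rank on every open simplex. We write $\omega$ for the
dualizing complex, so that $H^{-r}(V;\omega)=\hbm_r(V)$, and put
$\DD\Fa=R\mathcal{H}om(\Fa,\omega[-n])$. A \emph{self-dual complex} is an object
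$\Fa$ of $D(U)$ with a pairing
\[ \beta:\Fa\otimes\Fa\longrightarrow\omega[-n] \]
which is invariant under interchange of the factors and whose adjoint
$\Fa\to\DD\Fa$ is an isomorphism. The Witt group $W(U)$ consists of the self-dual
complexes under orthogonal sum, modulo the metabolic ones; see \cite{balmer},
\cite{ch}, \cite{woolf}. Of the definition of a metabolic complex we need only that
it sits in a distinguished triangle
\begin{equation} \label{equ.metabolic}
\Ga\longrightarrow\Fa\longrightarrow\DD\Ga\stackrel{+1}{\longrightarrow}
\end{equation}
whose second map is the $\beta$-transpose of the first.
A \emph{self-dual extension} is a self-dual complex on $X$ whose restriction to
$X-\Sigma$ is isometric to $\rat$ with the pairing given by the orientation.
If a complex is constructible only for a subdivision, we replace the triangulation
by that subdivision at the outset.

For the next two lemmas, fix a subcomplex $\Sigma'\subset\Sigma$ and an oriented
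maximal simplex $\sigma$ of $\Sigma'$. Set
\[ j=\dim\sigma,\quad c=n-j,\quad d=c-1,\quad U=X-\Sigma',\quad U'=U\cup\so. \]
The inclusion $i:\so\to U'$ is closed, and $i^!\omega[-n]=\rat[-c]$. If $4$ divides
$c$, a nondegenerate symmetric form $\varphi$ on a finite dimensional
$\rat$-vector space $E$ therefore makes $i_\ast E[-c/2]$ a self-dual complex on $U'$.
We denote it by $i_\ast\varphi$.

\begin{lemma} \label{lem.kernel}
The restriction $W(U')\to W(U)$ is injective if $4$ does not divide $c$.
If $4$ divides $c$, every element of its kernel has the form $[i_\ast\varphi]$.
\end{lemma}
\begin{proof}
The complexes supported on $\so$ form a thick subcategory $D_\sigma\subset D(U')$
which is stable under $\DD$. The quotient is $D(U)$, because extension by zero is a
fully faithful left adjoint of restriction. Balmer's localization theorem
\cite[Theorem 6.2]{balmer} asserts that in such a situation
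\[ W(D_\sigma)\longrightarrow W(U')\longrightarrow W(U) \]
is exact. Its hypotheses hold: $2$ is invertible, derived categories satisfy the
enriched octahedral axiom, and $\Fa\oplus\Ga\cong\Ga$ forces $\Fa=0$ in $D(U)$, as one
sees on stalks. Since $\so$ is contractible, a self-dual object of $D_\sigma$ is a
finite dimensional graded vector space with a nondegenerate graded symmetric pairing
between degrees $r$ and $c-r$. The part in degrees other than $c/2$ is hyperbolic.
So is the part in degree $c/2$ when $c\equiv 2\pmod 4$, since the form is then
skew-symmetric.
\end{proof}

\subsection{The Link Form}

The open star of $\sigma$ is $V\cong\real^j\times c^\circ\Lambda$, where $\Lambda$
is the link of $\sigma$ in $X$. Put
$V^\circ=V-\so\cong\real^{j+1}\times\Lambda$. This is an open subset of $U$.
There is a boundary map
\[ \partial: H^d(V^\circ;\omega[-n])=\hbm_{j+1}(V^\circ)\longrightarrow
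 \hbm_j(\so)=\rat. \]
The \emph{link form} of a self-dual complex $(\Fa,\beta)$ on $U$ is
\[ H^r(V^\circ;\Fa)\times H^{d-r}(V^\circ;\Fa)\longrightarrow\rat,\qquad
 (a,b)\mapsto\partial\beta(a,b). \]
By constructibility, it is unchanged if $V$ is replaced by the direct limit over
all neighborhoods of a point $x\in\so$.

\begin{lemma} \label{lem.link}
(1) The link form is nondegenerate. \\
(2) If $4$ divides $d$, the class $\ell(\Fa)\in W(\rat)$ of the link form in degree
$d/2$ depends only on $[\Fa]\in W(U)$. \\
(3) If $\Fa$ is self-dual on $U'$, then the image $I$ of
$H^\bullet(\Fa_x)=H^\bullet(V;\Fa)$ in $H^\bullet(V^\circ;\Fa)$ is Lagrangian.
In particular, $\ell(\Fa|_U)=0$ if $4$ divides $d$.
\end{lemma}
\begin{proof}
(1) Let $u\in H^{j+1}_c(V^\circ)$ be the pullback of a generator of
$H^{j+1}_c(\real^{j+1};\intg)$. Any $\Ga\in D(U)$ is, on $V^\circ$, pulled back from
the compact space $\Lambda$. Hence multiplication by $u$ is an isomorphism
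$H^{d-r}(V^\circ;\Ga)\cong H^{n-r}_c(V^\circ;\Ga)$. Both $\partial$ and evaluation of
$u$ are, up to sign, the augmentation of $\hbm_{j+1}(V^\circ)=H_0(\Lambda)$.
Verdier duality thus shows that evaluation followed by $\partial$ is a nondegenerate
pairing
\begin{equation} \label{equ.linkpairing}
H^r(V^\circ;\DD\Ga)\times H^{d-r}(V^\circ;\Ga)\longrightarrow\rat.
\end{equation}
Now take $\Ga=\Fa$.

(2) The link form is additive. Given a triangle (\ref{equ.metabolic}), the image of
$H^\bullet(V^\circ;\Ga)$ in $H^\bullet(V^\circ;\Fa)$ is the kernel of the map to
$H^\bullet(V^\circ;\DD\Ga)$. By (\ref{equ.linkpairing}), this kernel is the orthogonal
complement of that image. So metabolic complexes have $\ell=0$.

(3) If $a,b\in I$, then $\beta(a,b)$ extends to a class in $\hbm_{j+1}(V)$ and is
killed by $\partial$. Thus $I\subset I^\perp$. Consider the exact sequence
\[ \cdots\to H^r(\so;i^!\Fa)\stackrel{\gamma}{\longrightarrow}H^r(V;\Fa)
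 \longrightarrow H^r(V^\circ;\Fa)\to\cdots. \]
Self-duality gives $i^!\Fa\cong R\mathcal{H}om(i^\ast\Fa,\rat[-c])$, so the source and
target of $\gamma$ have the same total dimension $h$. Then $\dim I=h-\rk\gamma$ and
$\dim H^\bullet(V^\circ;\Fa)=2(h-\rk\gamma)$. By (1), $I=I^\perp$.
\end{proof}

If $4$ divides $n$, the argument for (2), with $X$ in place of $V^\circ$, shows that
the form on $H^{n/2}(X;\Fa)$ defines a homomorphism $w:W(X)\to W(\rat)$.

\subsection{Direct Images}
\label{ssec.direct}

Let $\pi:Y\to X$ be a map from a compact polyhedron such that
$\Fa=R\pi_\ast\rat$ lies in $D(X)$. By proper base change, this holds if $\pi$ is a
product bundle with compact polyhedral fiber over every open simplex.
A class $z\in H_n(Y)$ is a morphism $\rat_Y\to\omega_Y[-n]$. It defines a pairing
\[ \beta_z:\Fa\otimes\Fa\stackrel{\cup}{\longrightarrow}\Fa
 \stackrel{z}{\longrightarrow}R\pi_\ast\omega_Y[-n]\longrightarrow\omega_X[-n], \]
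which is symmetric since the cup product is commutative. As $\pi$ is proper,
$\DD\Fa=R\pi_\ast\omega_Y[-n]$, and on an open set $V$ the adjoint of $\beta_z$ is the
cap product (\ref{equ.localpd}) with $z$. Its stalk at $x$ is the direct limit of
\[ -\cap z:H^r(O)\longrightarrow\hbm_{n-r}(O) \]
over the open neighborhoods $O$ of $\pi^{-1}(x)$, because the sets $\pi^{-1}V$ are
cofinal among these. Consequently, for $U$ as above, the following are equivalent:
$(\Fa,\beta_z)$ is self-dual on $U$; the map (\ref{equ.localpd}) is an isomorphism for
all open $V\subset U$; the above limit is an isomorphism for all $x\in U$.

\section{Poincar\'e Fillings Over a Point}
\label{sec.fillings}

\begin{defn}
A \emph{Poincar\'e space} of dimension $d$ is a nonempty finite complex $L$, not
necessarily connected, with a class $\lambda\in H_d(L)$ such that
$\langle a\cup b,\lambda\rangle$ is a nondegenerate pairing on $H^\bullet(L)$.
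A \emph{filling} of a polyhedral Poincar\'e space $(L,\lambda)$ is a compact
polyhedral pair $(N,L)$ with a class $\nu\in H_{d+1}(N,L)$ such that
$\partial\nu=\lambda$ and
\[ H^r(N)\times H^{d+1-r}(N,L)\longrightarrow\rat,\qquad
 (a,b)\mapsto\langle a\cup b,\nu\rangle \]
is nondegenerate for all $r$.
\end{defn}

The geometric dimensions of $L$ and $N$ are not restricted. It suffices to construct
$(N,L)$ as a finite CW pair, since such a pair is homotopy equivalent rel $L$ to a
polyhedral pair.

In this section, $(L,\lambda)$ is a polyhedral Poincar\'e space of dimension
$d\geq 3$, and $k=\lceil d/2\rceil\geq 2$. If $4$ divides $d$, we assume that the
form on $H^{d/2}(L)$ is zero in $W(\rat)$. For every even $d$, we can then choose a
Lagrangian subspace of $H^{d/2}(L)$. Let $J^\bullet\subset H^\bullet(L)$ be the sum of
this subspace, if $d$ is even, and all $H^r(L)$ with $r>d/2$.

\begin{lemma} \label{lem.cotrunc} (Cotruncation.)
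There is a $(k-1)$-connected finite complex $C$ and a map $g:L\to C$ such that
$g^\ast$ maps $\redh^\bullet(C)$ isomorphically onto $J^\bullet$.
\end{lemma}
\begin{proof}
Let $C_0$ be the quotient of $L$ by its $(k-1)$-skeleton. It is $(k-1)$-connected,
and $H_r(L)\to H_r(C_0)$ is bijective for $r>k$ and injective for $r=k$.
Write $H_k(C_0)=H_k(L)\oplus T$, and let $Z\subset H_k(L)$ be the annihilator of
$J^k$. By the Hurewicz theorem, $Z\oplus T$ has a basis represented by maps
$S^k\to C_0$. Attach $(k+1)$-cells along these maps to obtain $C$. The attaching
classes are linearly independent, so the rational homology changes only in degree
$k$, where it becomes $H_k(L)/Z$.
\end{proof}

\begin{prop} \label{prop.filling}
The Poincar\'e space $(L,\lambda)$ has a $(k-1)$-connected filling.
\end{prop}
\begin{proof}
We first show that $g_\ast\lambda$ lies in the image of the rational Hurewicz map of
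$C$. That image is the annihilator of the classes represented by decomposable cocycles
in the minimal Sullivan model of $C$; see \cite[\S\S 13, 15]{fht}. The generators of
the model have degree at least $k$, and those of degree $k$ are closed. If $d=2k-1$,
there are no decomposables of degree $d$. If $d=2k$, they represent sums of products
of classes in $H^k(C)$, and these vanish on $g_\ast\lambda$ because $J^k$ is isotropic.
Hence there is a map $\alpha:S^d\to C$ with
\[ \alpha_\ast[S^d]=e\cdot g_\ast\lambda \]
for some integer $e\neq 0$. Note that $g_\ast\lambda\neq 0$.

Let $N$ be the mapping cylinder of $L\to C\cup_\alpha D^{d+1}$. The new cell kills
$g_\ast\lambda$ and has no other effect on rational homology. Therefore
$H^\bullet(N)\to H^\bullet(L)$ is injective, with image
\[ I=\rat\cdot 1\;\oplus\;\bigoplus_{r<d}J^r\;\oplus\;
 \{a\in H^d(L) ~|~ \langle a,\lambda\rangle=0\}. \]
This subspace is Lagrangian. Since $\lambda$ maps to zero in $N$ and $H_{d+1}(N)=0$,
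there is a unique $\nu$ with $\partial\nu=\lambda$. The coboundary $\delta$ identifies
$H^{\bullet+1}(N,L)$ with $H^\bullet(L)/I$, and
\[ \langle a\cup\delta b,\nu\rangle=\pm\langle a|_L\cup b,\lambda\rangle. \]
The pairing between $I$ and $H^\bullet(L)/I$ is nondegenerate because $I=I^\perp$.
\end{proof}

We shall need to alter this filling by a prescribed quadratic form without lowering
its connectivity.

\begin{prop} \label{prop.addform}
Suppose that $4$ divides $d+1$. Let $(N,\nu)$ be the filling just constructed and
$\varphi$ any nondegenerate symmetric form over $\rat$. Then there is a
$(k-1)$-connected filling $(N_\varphi,\nu_\varphi)$ and a map
$\kappa:N_\varphi\to N$ with the following properties: \\
(1) $\kappa$ is the identity on $L$, and $\kappa_\ast\nu_\varphi=\nu$. \\
(2) The annihilator of $\kappa^\ast H^\bullet(N)$ in $H^\bullet(N_\varphi,L)$ is
concentrated in degree $k$, and the form $\langle a\cup b,\nu_\varphi\rangle$ on it is
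isometric to $\varphi$.
\end{prop}
\begin{proof}
Here $d+1=2k$ and $k$ is even. Diagonalize $\varphi=\langle a_1,\ldots,a_s\rangle$.
Let $S$ be a wedge of $s$ spheres $S^k$, with inclusions $\iota_1,\ldots,\iota_s$.
For nonzero integers $e_l$ to be chosen, put
\[ \psi=\sum_l e_l[\iota_l,\iota_l]\in\pi_{2k-1}(S),\qquad P=S\cup_\psi D^{2k}. \]
The Whitehead square of an even-dimensional sphere has Hopf invariant $\pm2$. So for
a suitable orientation $[P]$ of the top cell, the cup product form on $H^k(P)$ is
$\langle 2e_1,\ldots,2e_s\rangle$. Let $N_\varphi$ be the mapping cylinder of
\[ L\longrightarrow (C\vee S)\cup_{\alpha+\psi}D^{2k}. \]
Pinching the top cell gives a map $p:N_\varphi\to N\vee P$ rel $L$. Let $\kappa$ be
$p$ followed by the projection to $N$.

Since $\psi$ is null-homologous, $p$ is an isomorphism on homology in degrees less
than $2k$, both absolutely and rel $L$. Moreover, $H_r(N_\varphi)=0$ for $r\geq 2k$,
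and $H_{2k}(N_\varphi,L)$ is spanned by a class $\nu_\varphi$ with boundary $\lambda$.
The top cell occurs in $\nu_\varphi$ with coefficient $\pm1/e$, so
\[ p_\ast\nu_\varphi=\nu+t[P],\qquad t=\pm 1/e, \]
where $t$ does not depend on the $e_l$. For $0<r<2k$, the pairing of
$H^r(N_\varphi)$ with $H^{2k-r}(N_\varphi,L)$ is thus the orthogonal sum of the
pairing of $(N,\nu)$ and $t$ times that of $P$. In the remaining degrees the only
nonzero groups are $H^0(N_\varphi)$ and $H^{2k}(N_\varphi,L)$, which are dually paired.
Hence $N_\varphi$ is a filling, and the annihilator in (2) is $H^k(P)$ with the form
$\langle 2te_1,\ldots,2te_s\rangle$. Choose $e_l$ so that $2te_l/a_l$ is a square.
\end{proof}

\section{Replacing a Simplex by a Filling}
\label{sec.replace}

Let $K$ be any finite simplicial complex with a rational simplicial $n$-cycle $z$.
Let $\sigma$ be an oriented simplex of dimension $j\leq n-2$, with link $L$.
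Collecting the simplices that contain $\sigma$, write
\[ z=\sigma\ast\lambda+z_0, \]
where $\ast$ is the join. Then $\lambda$ is a cycle in $L$ of dimension $d=n-j-1$.
The open star of $\sigma$ is $\real^j\times c^\circ L$. On the complement
$\real^{j+1}\times L$ of $\so$ in it, $z$ restricts to $\pm[\real^{j+1}]\times\lambda$.

Suppose that $(L,\lambda)$ is a Poincar\'e space with a filling $(N,\nu)$. Add a
collar,
\[ N^+=(L\times[0,1])\cup_{L\times 1}N,\qquad N^\circ=N^+-(L\times 0), \]
and triangulate $N^+$ so that $L=L\times 0$ is a full subcomplex with its given
triangulation. Represent $\nu$ by a simplicial chain in $N^+$ with
$\partial\nu=\lambda$. If $b$ is the barycenter of $\sigma$, the closed star of
$\sigma$ is $\partial\sigma\ast(b\ast L)$. Define
\[ K'=(K-\text{open star of }\sigma)\;\cup_{\partial\sigma\ast L}\;
 (\partial\sigma\ast N^+),\qquad z'=(-1)^j\,\partial\sigma\ast\nu+z_0. \]
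(For $j=0$, read $\partial\sigma\ast A$ as $A$.) The chains $\sigma\ast\lambda$ and
$(-1)^j\partial\sigma\ast\nu$ both have boundary $\partial\sigma\ast\lambda$, so $z'$
is a cycle. Let $\chi:N^+\to b\ast L$ send $(l,t)$ to $(1-t)l+tb$ and $N$ to $b$.
Let $q:K'\to K$ be $\id\ast\chi$ on $\partial\sigma\ast N^+$ and the identity elsewhere.

\begin{lemma} \label{lem.replace}
(1) The map $q$ is a homeomorphism over $K-\so$, and $q_\ast[z']=[z]$. \\
(2) Over $\so$, the map $q$ is the projection $\so\times N\to\so$. For $x\in\so$, the
fiber $q^{-1}(x)$ has a cofinal system of neighborhoods $O$ on which
$-\cap z':H^r(O)\to\hbm_{n-r}(O)$ is an isomorphism for all $r$. \\
(3) If $N$ is $(k-1)$-connected, then $q$ is $(j+k)$-connected. \\
(4) A map of fillings $\kappa:N_1\to N_2$ which is the identity on $L$ and sends
$\nu_1$ to $\nu_2$ induces a map $K'_1\to K'_2$ over $K$ which sends $[z'_1]$ to
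$[z'_2]$.
\end{lemma}
\begin{proof}
Over the open star, $q$ is the map
\[ \id\times\chi:\real^j\times N^\circ\longrightarrow\real^j\times c^\circ L, \]
and $\so$ corresponds to $\real^j\times\{b\}$. This gives the first assertions of (1)
and (2). The difference $q_\ast z'-z$ is a singular cycle in the closed star, which is
contractible. This proves (1).

On $\real^j\times N^\circ$, the cycle $z'$ restricts to $\pm[\real^j]\times\nu$.
Let $O$ be the product of a ball about $x$ with $N\cup(L\times(1-\epsilon,1])$.
The cap product on $O$ is, up to sign,
$-\cap\nu:H^r(N)\to H_{d+1-r}(N,L)$, which is an isomorphism. This proves (2).

The space $\partial\sigma\ast N^+$ is a $j$-fold suspension of $N^+$, so its map to the
closed star is $(j+k)$-connected. The map $q$ is the pushout of this map along the
cofibration $\partial\sigma\ast N^+\subset K'$, whence (3).

For (4), extend $\kappa$ by the identity of the collar and join with $\partial\sigma$.
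The cycle $\kappa_\ast\nu_1-\nu_2$ is zero in $H_{d+1}(N_2^+,L)$. As $H_{d+1}(L)=0$,
it bounds in $N^+_2$, and the claim follows.
\end{proof}

\section{The Existence Theorem}
\label{sec.existence}

\begin{thm} \label{thm.existence} (Existence.)
Let $\Sa$ be any self-dual extension on $X$. Then $X$ has an intersection Poincar\'e
space $\pi:Y\to X$ with $[R\pi_\ast\rat]=[\Sa]$ in $W(X)$. Over each open simplex of
$\Sigma$ of codimension $c$ in $X$, the map $\pi$ is a product bundle whose fiber is a
$(\lfloor c/2\rfloor-1)$-connected compact polyhedron.
\end{thm}
\begin{proof}
List the simplices $\sigma_1,\ldots,\sigma_t$ of $\Sigma$ in order of nonincreasing
dimension. Let $\Sigma_s$ be the subcomplex consisting of
$\sigma_{s+1},\ldots,\sigma_t$, and put $U_s=X-\Sigma_s$. Let $\Sigma^{n-3}$ be the
$(n-3)$-skeleton of $\Sigma$. By induction on $s$, we construct a finite simplicial
complex $K_s$ containing $\Sigma_s$ as a subcomplex, a simplicial $n$-cycle $z_s$, and
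a map $\pi_s:K_s\to X$ such that:
\begin{enumerate}
\item[(a)] $\pi_s$ is a homeomorphism over $X-\Sigma$, it is the identity on
$\pi_s^{-1}(\Sigma_s)=\Sigma_s$, and over $\sigma_1^\circ,\ldots,\sigma_s^\circ$ it is a
product bundle with fibers as in the theorem. It is $\lfloor n/2\rfloor$-connected and
sends $[z_s]$ to $[X]$.
\item[(b)] $\Fa_s=R\pi_{s\ast}\rat$, with the pairing $\beta_{z_s}$, is self-dual on
$U_s$.
\item[(c)] $\pi_s^{-1}(U_s-\Sigma^{n-3})$ is a manifold, and $z_s$ restricts to an
orientation class on it.
\item[(d)] $[\Fa_s|_{U_s}]=[\Sa|_{U_s}]$ in $W(U_s)$.
\end{enumerate}
For $s=0$, take the identity of $X$ and its fundamental cycle. For $s=t$ we have
$U_t=X$, and the theorem follows by Section \ref{ssec.direct}.

Suppose that stage $s<t$ has been reached. The simplex $\sigma=\sigma_{s+1}$ is maximal
in $\Sigma_s$. We use the notation $j,c,d$ of Section \ref{sec.sheaves}, with $U=U_s$
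and $U'=U_{s+1}$. Let $L$ be the link of $\sigma$ \emph{in $K_s$}, and let $\lambda$ be
the cycle in $L$ determined by $z_s$. Fix $x\in\so$. \\

\textbf{Step 1.} We show that $(L,\lambda)$ is a Poincar\'e space, and that its cup
product pairing is, up to sign, the link form of $\Fa_s|_U$.
Since $\pi_s^{-1}(x)=\{x\}$, the preimages of neighborhoods of $x$ in $X$ are cofinal
among the neighborhoods $O$ of $x$ in $K_s$. In particular $L$ is nonempty, since
$X-\Sigma$ is dense. By (b), the direct limit of the maps
\[ -\cap z_s:H^r(O-\so)\longrightarrow\hbm_{n-r}(O-\so) \]
is an isomorphism. We may also compute this limit with conical neighborhoods in $K_s$,
for which $O-\so\cong\real^{j+1}\times L$. It is then, up to sign, the map
$-\cap\lambda:H^r(L)\to H_{d-r}(L)$. Thus $L$ is a Poincar\'e space, and
$H^\bullet(V^\circ;\Fa_s)=H^\bullet(L)$. The boundary map $\partial$ commutes with
proper pushforward, so the link form may be computed in $K_s$ as well. There it is
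\[ \partial\big((a\cup b)\cap z_s\big)=\pm\langle a\cup b,\lambda\rangle. \]

\textbf{Step 2.} We show that $L$ has a $(\lfloor c/2\rfloor-1)$-connected filling $N$.
Suppose first that $c\leq 3$. Then $V^\circ\subset U_s-\Sigma^{n-3}$, so by (c),
$\real^{j+1}\times L$ is a manifold oriented by $z_s$. Hence $L$ is a polyhedral homology
manifold of dimension $1$ or $2$, and therefore a closed manifold with orientation class
$\lambda$. Let $N$ be a connected, compact, oriented manifold bounded by $L$.

Now let $c\geq 4$. If $4$ divides $d$, then Step 1, (d) and Lemma \ref{lem.link} show
that the Witt class of $L$ is
\[ \pm\ell(\Fa_s|_U)=\pm\ell(\Sa|_U)=0, \]
because $\Sa$ is self-dual on $U'$. So Proposition \ref{prop.filling} applies, with
$k=\lceil d/2\rceil=\lfloor c/2\rfloor$. \\

\textbf{Step 3.} Replace $\sigma$ by $N$ as in Section \ref{sec.replace}. This yields
$q:K'\to K_s$ and $z'$. Put $\pi'=\pi_s q$ and $\Fa'=R\pi'_\ast\rat$.
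No simplex of $\Sigma_{s+1}$ contains $\sigma$, so $\Sigma_{s+1}$ is a subcomplex of $K'$.
Property (a) at stage $s+1$ follows from Lemma \ref{lem.replace} and the inequality
$j+\lfloor (n-j)/2\rfloor\geq\lfloor n/2\rfloor$. Nothing has changed over $U$, and at
points of $\so$ duality holds by Lemma \ref{lem.replace}(2). This gives (b).
Property (c) concerns new points only if $c=2$, and these lie in the oriented manifold
$\real^{n-2}\times N^\circ$. \\

\textbf{Step 4.} It remains to arrange (d). The difference
$[\Fa'|_{U'}]-[\Sa|_{U'}]$ restricts to zero in $W(U)$. If $4$ does not divide $c$, it
vanishes by Lemma \ref{lem.kernel}, and we take $K_{s+1}=K'$.
If $4$ divides $c$, it equals $[i_\ast\varphi_0]$ for some form $\varphi_0$.

In that case, repeat Step 3 with the filling $N_\varphi$ of Proposition
\ref{prop.addform}. We obtain $K'_\varphi$ and $\Fa'_\varphi$, which again satisfy (a),
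(b) and (c). By Lemma \ref{lem.replace}(4), $\kappa$ induces a morphism
$\kappa^\ast:\Fa'\to\Fa'_\varphi$ that preserves the pairings. Since $\Fa'$ is self-dual
on $U'$, the transpose of $\kappa^\ast$ provides a left inverse there, and we get an
orthogonal decomposition
\[ \Fa'_\varphi|_{U'}\cong\Fa'|_{U'}\perp\Ga. \]
The complex $\Ga$ is supported on $\so$, because $\kappa^\ast$ is an isomorphism over
$U$. The cohomology of $i^\ast\Fa'_\varphi$ is $H^\bullet(N_\varphi)$ and that of
$i^!\Fa'_\varphi$ is $H^\bullet(N_\varphi,L)$. The pairing
$i^\ast\Fa'_\varphi\otimes i^!\Fa'_\varphi\to\rat[-c]$ is
$\langle a\cup b,\nu_\varphi\rangle$, up to a sign that does not depend on $\varphi$.
The summand $i^!\Ga=i^\ast\Ga$ is the annihilator of $\kappa^\ast H^\bullet(N)$.
By Proposition \ref{prop.addform}(2), $\Ga\cong i_\ast(\pm\varphi)$.
Choose $\varphi$ so that $\pm\varphi=-\varphi_0$. Then $K_{s+1}=K'_\varphi$ satisfies (d).
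\end{proof}

\begin{cor} \label{cor.witt}
A pseudomanifold has a Poincar\'e resolution if, and only if, it has a self-dual
extension. Every compact, oriented Witt space $X$ has an intersection Poincar\'e space
$Y$ such that $w(Y)$ is the Witt class of the intersection form on $IH^\bullet(X)$ and
the $L$-classes of $R\pi_\ast\rat$ are the Goresky-MacPherson-Siegel $L$-classes of $X$.
\end{cor}
\begin{proof}
The first statement combines Section \ref{ssec.direct} with Theorem
\ref{thm.existence}. On a Witt space, the orientation pairing extends uniquely to the
middle perversity intersection complex $\IC$, and the extension is nondegenerate,
\cite{gm2}. By uniqueness it is symmetric. Apply the theorem to $\Sa=\IC$.
The invariant $w$ depends only on the class in $W(X)$, and so do the $L$-classes of a
self-dual complex, \cite{cs}, \cite{woolf}.
\end{proof}

The condition is a real restriction: by Lemma \ref{lem.link}(3), the suspension of
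$\cplx P^2$ has no self-dual extension. For self-dual sheaves on spaces that are not
Witt, see \cite{banagl-nonwitt}.

\begin{cor} \label{cor.forms}
Suppose that $X$ has a self-dual extension, and let $Y$ be an intersection Poincar\'e
space of $X$. \\
(1) If $n\geq4$, then $\pi_1(Y)\cong\pi_1(X)$ at every base point, and $Y$ satisfies
Poincar\'e duality with coefficients in every local system of $\rat$-vector spaces. \\
(2) There is a soft sheaf $\Aa^\bullet$ of commutative differential graded algebras on
$X$, which resolves $\real$ over $X-\Sigma$, and an integral on $\Aa^n(X)$, such that
$(\eta,\eta')\mapsto\int\eta\wedge\eta'$ identifies $H^r(\Gamma(V;\Aa^\bullet))$ with the
dual of $H^{n-r}(\Gamma_c(V;\Aa^\bullet))$ for every open $V\subset X$.
\end{cor}
\begin{proof}
(1) The map $\pi$ is $2$-connected, so every local system on $Y$ is pulled back from $X$.
Tensor the isomorphism $R\pi_\ast\rat\cong R\pi_\ast\omega_Y[-n]$ with it and use the
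projection formula. (2) Let $\Aa^\bullet$ be the direct image of the sheaf of piecewise
smooth forms on $Y$, and integrate over the cycle $[Y]$. Since $\pi$ is proper, the
assertion is (\ref{equ.localpd}) with real coefficients.
\end{proof}

\section{Uniqueness and Stability Under Smoothing}
\label{sec.unique}

In this section $n=2m$. The next lemma is a relative form of the principle that a
Poincar\'e algebra is determined by its lower half and its fundamental class;
compare Kreck and Triantafillou \cite{kt} and Crowley and Nordstr\"om \cite{cn}.
We include a proof. Algebras are nonnegatively graded, commutative differential graded
algebras over $\rat$.

\begin{lemma} \label{lem.half}
Let $A,A'$ be algebras whose cohomology rings are connected and satisfy Poincar\'e duality
in dimension $2m>0$, with fundamental classes $\varepsilon,\varepsilon'$.
Let $\rho:B\to A$ and $\phi:B\to A'$ be morphisms that are bijective on $H^r$ for $r<m$ and
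injective on $H^m$, with $\varepsilon\rho^\ast=\varepsilon'\phi^\ast$ on $H^{2m}(B)$.
If the forms on $H^m(A)$ and $H^m(A')$ are isometric, then $A$ and $A'$ are
quasi-isomorphic.
\end{lemma}
\begin{proof}
By Witt's extension theorem, there is an isometry $h:H^m(A)\to H^m(A')$ with
$h\rho^\ast=\phi^\ast$. Choose a basis $v_l$ of a complement of $\rho^\ast H^m(B)$.
Adjoin closed generators of degree $m$ to $B$ and send them to representatives of the
$v_l$ in $A$ and of the $h(v_l)$ in $A'$. The enlarged algebra, again called $B$,
satisfies
\[ (\ast)\qquad \rho^\ast,\phi^\ast \text{ are bijective on } H^{\leq m}(B),
 \text{ and } \varepsilon\rho^\ast=\varepsilon'\phi^\ast \text{ on } H^{2m}(B). \]
We can make $\rho$ a quasi-isomorphism by adjoining a well-ordered sequence of free
generators, each of which either kills a nonzero class in the kernel of $\rho^\ast$ or
represents a class outside its image. We claim that $\phi$ extends at each step so that
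$(\ast)$ persists. Condition $(\ast)$ clearly passes to increasing unions.

Let $B'=B\otimes\Lambda(v)$ be such a step, with $v$ of degree $r$ and $dv=y$.
By $(\ast)$, either $r>m$, or $r=m$ and $[y]\neq0$ in $H^{m+1}(B)$. In both cases
$H^{\leq m}(B')=H^{\leq m}(B)$. Since $\rho(y)$ is exact,
\[ \varepsilon'\phi(ya)=\varepsilon\rho(ya)=0 \]
for every cocycle $a\in B$ of degree $2m-r-1$. The $\phi(a)$ represent all classes of that
degree, so $\phi(y)$ is exact by duality. Choose $\phi(v)$ with $d\phi(v)=\phi(y)$.

A cocycle of degree $2m$ in $B'$ has the form $\zeta=b+va+v^2f$ with $a,b,f\in B$.
The last term occurs only if $r=m$ is even. In that case $df=0$, so $f\in\rat$, and
$da+2fy=0$, so $f=0$ because $[y]\neq0$. Thus $\zeta=b+va$ and $da=0$. Put
\[ \Delta(\zeta)=\varepsilon'\phi(\zeta)-\varepsilon\rho(\zeta). \]
If $a=da'$, then $\zeta-(-1)^rd(va')$ lies in $B$, so $\Delta(\zeta)=0$. Hence $\Delta$ is
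a linear function of $[a]$, defined on a subspace of $H^{2m-r}(B)\cong H^{2m-r}(A')$.
By duality, there is a cocycle $\xi\in A'$ of degree $r$ with
$\Delta(\zeta)=\varepsilon'(\xi\,\phi(a))$ for all $\zeta$. Replacing $\phi(v)$ by
$\phi(v)-\xi$ makes $\Delta$ vanish, which proves the claim.

At the end, $\rho$ is a quasi-isomorphism. The map $\phi^\ast$ preserves the fundamental
class and is therefore injective. It is bijective in degrees up to $m$, so by duality its
source and target have the same dimension in every degree.
\end{proof}

Let $R\subset H^m(X)$ be the radical of the form $\langle a\cup b,[X]\rangle$.
For $m$ even and $w\in W(\rat)$, let $\tau(X,w)$ be the rank of the anisotropic form that
represents $w-[H^m(X)/R]$. For $m$ odd, put $\tau(X,w)=0$. Connected sums with an
intersection Poincar\'e space are formed in its manifold part $X-\Sigma$.

\begin{thm} \label{thm.unique} (Uniqueness.)
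Let $X$ be connected of dimension $2m\geq4$. Let $Y,Y'$ be intersection Poincar\'e spaces
of $X$, possibly for different triangulations and singular sets, with $w(Y)=w(Y')=w$. \\
(1) For some $g,g'\geq0$, the spaces $Y\#g(S^m\times S^m)$ and $Y'\#g'(S^m\times S^m)$
have the same rational homotopy type. \\
(2) By attaching $(m+1)$-cells to $Y$, one obtains a Poincar\'e space
$\widehat{Y}$ over $X$ with Betti numbers
\[ b_r(\widehat{Y})=\begin{cases} b_r(X), & r<m,\\
 b_m(X)+\dim R+\tau(X,w), & r=m,\\ b_{2m-r}(X), & r>m. \end{cases} \]
Its rational homotopy type depends only on $w$ and the oriented homotopy type of $X$.
\end{thm}
\begin{proof}
(1) Connected sum with $S^m\times S^m$ adds a hyperbolic plane to the middle form and
leaves the other cohomology groups unchanged. The sum maps to $X$ by collapsing the new
summand. Since $w(Y)=w(Y')$, the middle forms become isometric for suitable $g,g'$.
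Apply Lemma \ref{lem.half} with $B=\apl(X)$.

(2) Regard $E=H^m(X)$ as a subspace of $H^m(Y)$, so that $R=E\cap E^\perp$. Duality
identifies $E^\perp$ with the kernel of $H_m(Y)\to H_m(X)$. Let $T\subset E^\perp$ be a
hyperbolic subspace of maximal dimension. As $\pi$ is $m$-connected, the relative Hurewicz
theorem shows that $T$ has a basis represented by maps $S^m\to Y$ that are null-homotopic
in $X$. Attach $(m+1)$-cells along them to obtain $\widehat{Y}$, and extend $\pi$ over
these cells. Then $H^\bullet(\widehat{Y})$ is the subring of $H^\bullet(Y)$ which is
$T^\perp$ in degree $m$ and everything in other degrees. So $\widehat{Y}$ is a Poincar\'e
space, and $H^r(X)\to H^r(\widehat{Y})$ is bijective for $r<m$ and injective for $r=m$.

Write $E^\perp=R\perp T\perp T_0$. By maximality of $T$, the form $T_0$ is anisotropic,
and it is zero if $m$ is odd. The middle form $T^\perp$ of $\widehat{Y}$ is the orthogonal
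sum of $E/R$, a hyperbolic form of rank $2\dim R$, and $T_0$. For $m$ even it follows that
$T_0$ represents $w-[E/R]$. This gives the Betti numbers, and shows that the middle form is
determined by $w$ and the oriented homotopy type of $X$. Lemma \ref{lem.half} completes the
proof.
\end{proof}

For a Witt space, the class $w$ of the intersection form on $IH^\bullet(X)$ is a
topological invariant, \cite{gm2}. Hence so is the rational homotopy type of the
corresponding space $\widehat{I}X=\widehat{Y}$. We assert only global duality for
$\widehat{Y}$; duality over all open subsets of $X$ is a property of $Y$.

\begin{example} \label{ex.isolated}
Let $X$ have isolated singularities, and let $M$ be the complement of open cone
neighborhoods of them. Then $H^m(X)/R$ is the image of $H^m(M,\partial M)\to H^m(M)$,
which is $IH^m(X)$, so $\tau=0$. By Lefschetz duality, $\dim R$ is the rank of
$H^m(M)\to H^m(\partial M)$. Banagl's middle perversity groups satisfy
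$HI^r(X)=H^r(M,\partial M)$ for $0<r<m$ and fit into an exact sequence
\[ 0\to H^m(M,\partial M)\to HI^m(X)\to H^m(\partial M)\to H^{m+1}(M,\partial M). \]
Together with duality, this gives $b_r(\widehat{I}X)=\rk HI^r(X)$ for $1<r<n-1$.
The quintic threefold with $125$ nodes discussed in \cite{banagl-derham} has $b_3(X)=103$
and $\rk IH^3(X)=2$. So $b_3(\widehat{I}X)=103+101=204$, the third Betti number of a
smooth quintic.
\end{example}

\begin{cor} \label{cor.stability} (Stability.)
Let $X\subset\cplx P^N$ be a singular, reduced complete intersection of complex dimension
$m\geq2$, with arbitrary singularities, and let $X_s$ be a smooth complete intersection of
the same multidegree. Then $H^r(\widehat{I}X)\cong H^r(X_s)$ for all $r\neq m$.
Moreover, $X$ has an intersection Poincar\'e space $Y$ such that $Y$ and $X_s$ are
rationally homotopy equivalent after connected sum with copies of $S^m\times S^m$.
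If $m$ is odd, every intersection Poincar\'e space of $X$ has this property.
\end{cor}
\begin{proof}
By the Lefschetz theorem for complete intersections, \cite[Chapter 5]{dimca}, the
inclusions of $X$ and $X_s$ in $\cplx P^N$ are $m$-connected. The first statement follows
from Theorem \ref{thm.unique}(2) and duality. If $m$ is even, apply Theorem
\ref{thm.existence} to the orthogonal sum of $\IC$ and a form supported at a singular
vertex, chosen so that $w(Y)=w(X_s)$. If $m$ is odd, let $Y$ be arbitrary.
The classes $[Y]$ and $[X_s]$ have the same image in $H_{2m}(\cplx P^N)$.
Stabilize until the middle forms are isometric and apply Lemma \ref{lem.half} with
$B=\apl(\cplx P^N)$. All spaces involved are simply connected.
\end{proof}

\section{A Twisted Link Bundle}
\label{sec.jump}

The resolutions of Theorem \ref{thm.existence} are bundles over simplices, but not over
strata. We conclude by showing that this is forced.

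Let $\Gamma\subset SO(3)$ be the tetrahedral group, generated by the cyclic permutation of
the coordinates and $\operatorname{diag}(-1,-1,1)$. It acts irreducibly on $\rat^3$.
Let it act on $(S^3)^3\subset(\cplx^2)^3$ by permuting the factors, with each entry $-1$
acting by complex conjugation. This action normalizes the action of the torus $T^3$ and
descends under the Hopf maps to $(S^2)^3$. Letting $\Gamma$ act on $SO(3)$ by translation,
we obtain a smooth bundle
\[ p:E=\big((S^3)^3\times SO(3)\big)/\Gamma\longrightarrow
 B=\big((S^2)^3\times SO(3)\big)/\Gamma \]
of closed, oriented manifolds with fiber $T^3$. Its monodromy on $H^1(T^3)=\rat^3$ is the
given representation of $\Gamma$. Let $X^{13}$ be the union of two mapping cylinders of $p$
along $E$. Its singular strata are two copies of $B$, of codimension $4$, so $X$ is a Witt
space of depth $1$. It can be triangulated compatibly with its strata, \cite{goresky}.

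\begin{thm} \label{thm.jump}
The Witt space $X$ has no Poincar\'e resolution whose sheaves $R^r\pi_\ast\rat$ are all
locally constant on the singular strata.
\end{thm}
\begin{proof}
Suppose that $\pi$ is such a resolution, and put $\Fa=R\pi_\ast\rat$. Restriction to
punctured neighborhoods of one copy of $B$ defines a morphism
\[ \theta:\Fa|_B\longrightarrow Rp_\ast\rat_E. \]
On stalks it is a homomorphism of unital rings. Its image $I^\bullet\subset H^\bullet(T^3)$
is therefore a subring, and it is invariant under monodromy because the cohomology sheaves
of $\Fa|_B$ are locally constant. Lemma \ref{lem.link}(3), applied to a top-dimensional
simplex of $B$, shows that $I^\bullet$ is Lagrangian. If $I^1\neq0$, then $I^1=H^1(T^3)$ by
irreducibility, so that $I^\bullet=H^\bullet(T^3)$, which is not Lagrangian. Hence
\[ I^1=0,\qquad I^2=H^2(T^3). \]

Restrict $\theta$ to a fiber $Z=(S^2)^3$ of $B\to SO(3)/\Gamma$, and consider the induced
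map of hypercohomology spectral sequences. As $Z$ is simply connected, all cohomology
sheaves are constant on it. So the map is onto on $E_2^{0,2}$ and zero on $E_2^{2,1}$.
It follows that $d_2:E_2^{0,2}\to E_2^{2,1}$ vanishes in the Leray spectral sequence of $p$
over $Z$. But there $p$ is a product of three Hopf bundles. If $t_l\in H^1(T^3)$ are the
standard generators and $e_l\in H^2(Z)$ the Euler classes, then
\[ d_2(t_1t_2)=e_1\otimes t_2-e_2\otimes t_1\neq0, \]
a contradiction.
\end{proof}

\end{document}
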